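\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dof}{\mathrm{dof}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{\bf Sharp Degree Sum Conditions for\\ Rigidity and Global Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\eta(G)$ be the smallest degree sum of two non-adjacent vertices of a graph $G$. Jord\'an, Liu and Vill\'anyi asked for the least integer $g(n,d)$ such that $\eta(G)\geq g(n,d)$ forces an $n$-vertex graph to be generically rigid in $\R^d$, and they proved that $g(n,d)\leq n+3d-3$.

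We determine $g(n,d)$ for all $n\leq 2d$: in this range a degree sum condition forces rigidity as soon as it forces enough edges. For all $n>2d$ we show that $g(n,d)\leq n+d-1$, which is within one of the lower bound.

For global rigidity we find the exact degree sum threshold and the exact minimum degree threshold for all $n$ and $d$. We also prove that a graph of minimum degree at least $\frac{n+d-1}{2}$ on $n\geq d+2$ vertices is globally rigid in $\R^d$ if and only if it has more than $dn-\binom{d+1}{2}$ edges.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph and let $p:V\to\R^d$. The {\it framework} $(G,p)$ is {\it globally rigid} if every placement of $V$ in $\R^d$ with the same edge lengths is congruent to $p$. It is {\it rigid} if this holds for all placements sufficiently close to $p$. When $p$ is {\it generic}, that is, has algebraically independent coordinates, both properties depend only on $G$ and $d$ \cite{AR,Con,GHT}. Accordingly, we speak of {\it $d$-rigid} and {\it globally $d$-rigid} graphs.

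Write $\delta(G)$ for the minimum degree of $G$ and put
$$\eta(G)=\min_{uv\notin E}\big(\deg_G(u)+\deg_G(v)\big),$$
with $\eta(G)=\infty$ for complete graphs. We assume throughout that $d\geq1$ and $n\geq d+2$, since smaller graphs are $d$-rigid only if they are complete. Jord\'an, Liu and Vill\'anyi \cite{JLV} posed the first part of the following question, and also obtained results on the second.

\begin{question}
What is the least integer $g(n,d)$ for which $\eta(G)\geq g(n,d)$ forces an $n$-vertex graph $G$ to be $d$-rigid? What is the corresponding integer $g^*(n,d)$ for global $d$-rigidity?
\end{question}

Let $f(n,d)$ and $f^*(n,d)$ be the analogous thresholds for $\delta(G)$. Krivelevich, Lew and Michaeli \cite{KLM} conjectured that $f(n,d)$ is governed by just two obstructions, low connectivity and a shortage of edges. Improving on their bounds, Jord\'an, Liu and Vill\'anyi \cite{JLV} proved that
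$$f(n,d)\leq \frac n2+d-1\qquad\text{and}\qquad g(n,d)\leq n+3d-3.$$
They also showed that $f(n,d)=\lceil\frac{n+d-2}{2}\rceil$ for $n\geq29d$ and that $g(n,d)=n+d-2$ for $n\geq d(d+2)$, and they determined both functions for $d\leq 3$. Their results give $f^*(n,d)$ for $n\geq 29(d+1)$, and $g^*(n,d)$ for $n\geq(d+1)(d+3)$ as well as for $d=2$ and $n\geq5$.

If $n\leq 2d$, then only the complete graph meets either of the two displayed bounds. In this dense range, Haslegrave, Michaeli and Nixon \cite{HMN} recently showed that the edge count decides rigidity when the complement of $G$ has maximum degree at most two and no component $C_3$ or $C_4$. They also obtained weaker bounds for complements of larger degree.

To state our results, let $m(n,s)$ be the least number of edges of an $n$-vertex graph $G$ with $\eta(G)\geq s$. We show in Lemma \ref{lem:count} that, for $n-1\leq s\leq 2n-3$,
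\begin{equation}\label{eq:m}
m(n,s)=\binom n2-\left\lfloor\frac n\theta\Big\lfloor\frac{\theta^2}{4}\Big\rfloor\right\rfloor,\qquad\text{where }\theta=2n-2-s.
\end{equation}
Our main theorem says that, once $s\geq n+d-1$, this number alone decides what the condition $\eta(G)\geq s$ implies.

\begin{theorem}\label{thm:main}
Let $s$ be an integer with $n+d-1\leq s\leq 2n-3$, and let $G$ be an $n$-vertex graph with $\eta(G)\geq s$.
\begin{enumerate}[(a)]
\item If $m(n,s)\geq dn-\binom{d+1}{2}$, then $G$ is $d$-rigid.
\item If $m(n,s)> dn-\binom{d+1}{2}$, then $G$ is globally $d$-rigid.
\end{enumerate}
\end{theorem}

A $d$-rigid graph is $d$-connected and has at least $dn-\binom{d+1}{2}$ edges. By a theorem of Hendrickson \cite{Hen}, a globally $d$-rigid graph is $(d+1)$-connected and stays $d$-rigid when any edge is deleted, so it has more than $dn-\binom{d+1}{2}$ edges. A non-complete union of two cliques with $k-1$ common vertices has $\eta=n+k-3$ and is not $k$-connected. Hence
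\begin{align*}
g(n,d)&\geq h(n,d):=\min\big\{s\geq n+d-2:\ m(n,s)\geq dn-\tbinom{d+1}{2}\big\},\\
g^*(n,d)&\geq h^*(n,d):=\min\big\{s\geq n+d-1:\ m(n,s)> dn-\tbinom{d+1}{2}\big\}.
\end{align*}
Both lower bounds can be read off from \eqref{eq:m}. The second one is always attained.

\begin{theorem}\label{thm:global}
We have $g^*(n,d)=h^*(n,d)$ for all $d\geq 1$ and $n\geq d+2$. In particular, $g^*(n,d)=n+d-1$ for all $n\geq 2d+1$.
\end{theorem}

For rigidity we obtain the exact value in the dense range, and we miss it by at most one elsewhere.

\begin{theorem}\label{thm:rigid}
If $n\leq 2d$, or if $n=2d+1$ and $d\geq5$, then
$$g(n,d)=h(n,d)\qquad\text{and}\qquad f(n,d)=\lceil g(n,d)/2\rceil.$$
In all other cases $n+d-2\leq g(n,d)\leq n+d-1$.
\end{theorem}

The identity $f=\lceil g/2\rceil$ was predicted in \cite{JLV}. Theorem \ref{thm:main} refers to the number of edges that the degree condition guarantees. Under a minimum degree condition, the number of edges of $G$ itself decides global rigidity.

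\begin{theorem}\label{thm:mindeg}
Let $G=(V,E)$ be a graph on $n\geq d+2$ vertices with $\delta(G)\geq\frac{n+d-1}{2}$. Then $G$ is globally $d$-rigid if and only if $|E|>dn-\binom{d+1}{2}$. Consequently,
$$f^*(n,d)=\max\left\{\Big\lceil\frac{n+d-1}{2}\Big\rceil,\ \Big\lceil 2d-\frac{d(d+1)-1}{n}\Big\rceil\right\}.$$
\end{theorem}

The proofs take place in the complement $H$ of $G$. A typical stress matrix of $G$ assigns vectors to the vertices so that the ends of each edge of $H$ are orthogonal. If $G$ is not globally rigid, then differentiating the stress produces a large space of symmetric matrices that are supported on $H$ and annihilate these vectors. We bound the dimension of this space by ordering the vertices at random.

Several ingredients come from earlier work. Orthogonal representations were studied by Lov\'asz, Saks and Schrijver \cite{LSS}. For their connection with stresses through Gale duality see \cite{Alf,CGT}, and for the matroidal form of the duality see \cite{BDGGL}. The infinitesimal analysis of a typical stress is in the spirit of \cite{GHT,Gar} and of the theory of contact loci \cite{CC}. Meshulam \cite{Mes} bounded spaces of matrices through the graph of their leading entries. The use of random vertex orderings in rigidity theory follows Vill\'anyi \cite{Vil}, see also \cite{JJV,JLV}.

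\subsubsection*{Paper organization and notation}

Section \ref{sec:prelim} contains the edge count and the facts about stresses that we need. In Section \ref{sec:rep} we construct the orthogonal representation. Theorems \ref{thm:main}, \ref{thm:global} and \ref{thm:rigid} are proved in Section \ref{sec:sum}, and Theorem \ref{thm:mindeg} in Section \ref{sec:min}. Section \ref{sec:concl} discusses the limits of these results.

All graphs are simple. From now on $G=(V,E)$ has $n$ vertices, $H$ is its complement, and
$$t=n-d-1.$$
We write $N(v)$ for the set of neighbours of $v$ {\it in $H$}. The {\it Ore-degree} of $H$ is the maximum of $\deg_H(u)+\deg_H(v)$ over $uv\in E(H)$. Thus $\eta(G)\geq s$ if and only if $H$ has Ore-degree at most $2n-2-s$. We often use the identity $\binom n2-\binom{t+1}{2}=dn-\binom{d+1}{2}$. A map $q:V\to\R^k$ is identified with the $n\times k$ matrix whose rows are the vectors $q_v$.

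\section{Preliminaries}\label{sec:prelim}

\subsection{The edge count}

\begin{lemma}\label{lem:count}
Let $1\leq\theta\leq n-1$. The largest number of edges in an $n$-vertex graph of Ore-degree at most $\theta$ is
$M(n,\theta):=\big\lfloor\frac n\theta\lfloor\theta^2/4\rfloor\big\rfloor$. Equivalently, \eqref{eq:m} holds.
\end{lemma}

\begin{proof}
The case $\theta=1$ is trivial, so let $\theta\geq2$. If $H$ has Ore-degree at most $\theta$, then
$$n\geq\sum_{uv\in E(H)}\Big(\frac1{\deg_H(u)}+\frac1{\deg_H(v)}\Big)\geq|E(H)|\,\frac{\theta}{\lfloor\theta^2/4\rfloor}.$$
For $\theta=2k$ the bound is attained by a graph with maximum degree $k$ and $\lfloor nk/2\rfloor$ edges.

Let $\theta=2k+1$ and write $nk=x\theta+b$ with $0\leq b\leq2k$. Partition the vertices into sets $X$ and $Y$ with $|X|=x$. Then $|X|\geq k$, $|Y|\geq k+1$ and $k|Y|=(k+1)x+b$. Place a path with $\lfloor b/2\rfloor$ edges in $Y$. Next, take the vertices of $Y$ in turn and join each to the next vertices of $X$, in cyclic order, until its degree is $k$. Stop when $(k+1)x$ such edges have been added. Now all degrees are $k+1$ in $X$ and at most $k$ in $Y$, the set $X$ is independent, and the number of edges is $\lfloor(nk+x)/2\rfloor=\lfloor nk(k+1)/\theta\rfloor$.
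\end{proof}

\subsection{Stress matrices and Gale duality}

Let $R(G,p)$ be the rigidity matrix of a $d$-dimensional framework, and let $r_d(G)$ be its largest possible rank, which is attained for generic $p$. The number
$$\dof_d(G)=dn-\tbinom{d+1}{2}-r_d(G)$$
is non-negative, and it vanishes if and only if $G$ is $d$-rigid \cite{AR}. We call $G$ {\it $\cR_d$-dependent} if $r_d(G)<|E|$.

A {\it stress matrix} of $(G,p)$ is a symmetric $V\times V$ matrix $S$ such that $S\mathbf 1=0$, $Sp=0$, and $S_{uv}=0$ for all $uv\in E(H)$. Stress matrices correspond to the row dependencies of $R(G,p)$, so they form a space of dimension $|E|-\rank R(G,p)$. We use the following form of Connelly's criterion.

\begin{theorem}[\cite{Con,CW}]\label{thm:CW}
Suppose that some $d$-dimensional framework $(G,p)$ satisfies $\rank R(G,p)=dn-\binom{d+1}{2}$ and has a stress matrix of rank $n-d-1$. Then $G$ is globally $d$-rigid.
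\end{theorem}

For $q:V\to\R^t$, let $\cK(q)$ be the space of symmetric $t\times t$ matrices $Q$ with $q_u^TQq_v=0$ for all $uv\in E(H)$. Let $\cU$ be the set of those $q$ for which $\dim\cK(q)$ is as small as possible and any $t$ of the vectors $q_v$ are linearly independent. This is a non-empty Zariski open set.

\begin{lemma}\label{lem:gale}
For every $q\in\cU$ we have
\begin{equation}\label{eq:dimK}
\dim\cK(q)=|E|-r_d(G)=\tbinom{t+1}{2}-|E(H)|+\dof_d(G).
\end{equation}
If $\dof_d(G)=0$ and $\cK(q)$ contains a non-singular matrix for some $q\in\cU$, then $G$ is globally $d$-rigid.
\end{lemma}

\begin{proof}
Call $p:V\to\R^d$ and $q:V\to\R^t$ {\it dual} if the column spaces of $(\mathbf 1\ p)$ and $q$ are orthogonal complements in $\R^V$. In this case $Q\mapsto qQq^T$ is a rank-preserving isomorphism from $\cK(q)$ to the space of stress matrices of $(G,p)$. A generic $p$ has a dual, so the minimum of $\dim\cK(q)$ is at most $|E|-r_d(G)$.

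Now let $q\in\cU$. The vectors $q_v$ satisfy a linear relation with no zero coefficient. Multiplying them by non-zero scalars does not change $\cK(q)$, so we may assume that $\sum_vq_v=0$. Then $q$ has a dual $p$, and $\dim\cK(q)=|E|-\rank R(G,p)\geq|E|-r_d(G)$. This proves \eqref{eq:dimK} and shows that $\rank R(G,p)=r_d(G)$. The last statement follows from Theorem \ref{thm:CW}.
\end{proof}

\section{Orthogonal representations from stresses}\label{sec:rep}

An {\it $r$-dimensional representation} of $H$ consists of a non-degenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$ on $\R^r$ and a map $a:V\to\R^r$ with $\langle a_u,a_v\rangle=0$ for all $uv\in E(H)$. The form may be indefinite. For $S\subseteq V$ write $\spn(S)=\spn\{a_u:u\in S\}$, and put
$$U_v=\spn(N(v)),\qquad P_v=U_v^\perp.$$
Thus $P_v$ is the set of positions that $a_v$ could take if all other vectors were kept fixed.

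For $L\subseteq V$, let $\mathcal M_L$ be the space of symmetric $V\times V$ matrices $\Omega$ such that $\Omega_{uv}=0$ unless $uv\in E(H)$ or $u=v\in L$. Let
$$\Sigma_L=\{\Omega\in\mathcal M_L:\ \Omega a=0\}.$$

\begin{lemma}\label{lem:rep}
Suppose that $G$ is $\cR_d$-dependent. Then there are integers $r\geq1$ and $z\geq0$ with $r+z=t$, and an $r$-dimensional representation $a$ of $H$, such that the following hold with
$$\sigma=\tbinom{z+1}{2}+\dof_d(G).$$
\begin{enumerate}[(a)]
\item If $v\notin S$ and $a_v\in\spn(S)$, then $P_v\subseteq\spn(S)$.
\item If $\langle a_v,a_v\rangle=0$ for all $v\in L$, then $\dim\Sigma_L\geq\sigma+|L|$.
\item There is a subspace $T\subseteq(\R^r)^V$ of codimension at most $rz$, containing $\prod_vP_v$, such that $\sum_{u,v}\Omega_{uv}\langle x_u,y_v\rangle=0$ for all $x,y\in T$ and $\Omega\in\Sigma_\emptyset$.
\item If $\sigma=0$, then $G$ is globally $d$-rigid.
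\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Y=\{(q,Q):q\in\cU,\ Q\in\cK(q)\}$. Consider the following functions on $\mathcal Y$: the rank of $\{Qq_v:v\in S\}$ for each $S\subseteq V$, and the rank of the $1\times1$ matrix $q_v^TQq_v$ for each $v\in V$. Fix a point $(q,Q)\in\mathcal Y$ at which their sum is largest. The functions are integer-valued and lower semicontinuous, so {\it each of them is constant in a neighbourhood of $(q,Q)$ in $\mathcal Y$}.

Let $r=\rank Q$ and $z=t-r$. Since $G$ is $\cR_d$-dependent, \eqref{eq:dimK} shows that the largest sum is positive, so $r\geq1$. After an orthogonal change of coordinates we may write
$$Q=\begin{pmatrix}A&0\\0&0\end{pmatrix},\qquad q=(a\ \ b),$$
where $A$ is a non-singular $r\times r$ matrix and $a:V\to\R^r$. With the form given by $A$, the map $a$ is a representation of $H$. Part (d) follows from Lemma \ref{lem:gale}.

If $(q(\varepsilon),Q(\varepsilon))$ is a smooth curve in $\mathcal Y$ that passes through $(q,Q)$ at $\varepsilon=0$, then $Q(\varepsilon)$ has rank $r$ for small $\varepsilon$. Hence
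\begin{equation}\label{eq:block}
Q(\varepsilon)=\begin{pmatrix}A_\varepsilon&B_\varepsilon\\B_\varepsilon^T&B_\varepsilon^TA_\varepsilon^{-1}B_\varepsilon\end{pmatrix}\qquad\text{with }B_0=0.
\end{equation}
In particular, the lower right $z\times z$ block of the derivative $Q'(0)$ is zero. For $x:V\to\R^t$, let $Q_x(\varepsilon)$ be the orthogonal projection of $Q$ onto $\cK(q+\varepsilon x)$, with respect to the trace inner product. The spaces $\cK(\cdot)$ have constant dimension on the open set $\cU$, so the projection depends smoothly on the point of $\cU$. Thus $(q+\varepsilon x,Q_x(\varepsilon))$ is a curve of the above kind, and $Q_x'(0)$ is linear in $x$.

\smallskip
(a) Let $\xi\in P_v$. Replacing $a_v$ by $a_v+\varepsilon\xi$, and keeping everything else fixed, gives a point of $\mathcal Y$ for small $\varepsilon$. The rank attached to $S\cup\{v\}$ does not change, so $\xi\in\spn(S)$.

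\smallskip
(b) Let $\tilde Q\in\cK(q)$ and consider the curve $(q,Q+\varepsilon\tilde Q)$. It shows that the lower right block of $\tilde Q$ is zero, and also that $q_v^T\tilde Qq_v=0$ for all $v\in L$. By the second fact, the image of the linear map
$$\Phi:\mathcal M_L\to\{\text{symmetric $t\times t$ matrices}\},\qquad\Phi(\Omega)=q^T\Omega q,$$
is exactly $\cK(q)^\perp$. So $\dim\ker\Phi=\dof_d(G)+|L|$ by \eqref{eq:dimK}. By the first fact, the image contains the space $\mathcal Z$ of all symmetric matrices that vanish outside the lower right block. Therefore $\dim\Phi^{-1}(\mathcal Z)=\sigma+|L|$.

It remains to show that $\Phi^{-1}(\mathcal Z)\subseteq\Sigma_L$. Let $\Omega\in\Phi^{-1}(\mathcal Z)$ and $x:V\to\R^t$. For small $\varepsilon$, the matrix $(q+\varepsilon x)Q_x(\varepsilon)(q+\varepsilon x)^T$ vanishes at the edges of $H$ and, by the choice of $(q,Q)$, at the diagonal positions in $L$. Hence
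\begin{equation}\label{eq:trace}
\tr\big(\Omega(q+\varepsilon x)Q_x(\varepsilon)(q+\varepsilon x)^T\big)=0.
\end{equation}
Differentiating at $0$ gives $\tr(\Phi(\Omega)Q_x'(0))+2\tr(\Omega qQx^T)=0$. The first term is zero because $\Phi(\Omega)\in\mathcal Z$. As $x$ is arbitrary, $\Omega qQ=0$, that is, $\Omega a=0$.

\smallskip
(c) Regard $x\in(\R^r)^V$ as a map to $\R^t$ whose last $z$ coordinates are zero, and write $Q_x(\varepsilon)$ as in \eqref{eq:block}. Let $T$ consist of those $x$ for which $B_\varepsilon=O(\varepsilon^2)$. This amounts to $rz$ linear conditions on $x$. If $x_v\in P_v$ and $x_u=0$ for $u\neq v$, then $Q_x(\varepsilon)=Q$. Thus $\prod_vP_v\subseteq T$.

Let $x\in T$ and $\Omega\in\Sigma_\emptyset$. By \eqref{eq:block},
$$(q+\varepsilon x)Q_x(\varepsilon)(q+\varepsilon x)^T=(a+c_\varepsilon)A_\varepsilon(a+c_\varepsilon)^T,\qquad c_\varepsilon=\varepsilon x+bB_\varepsilon^TA_\varepsilon^{-1}=\varepsilon x+O(\varepsilon^2).$$
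Equation \eqref{eq:trace} holds for $\Omega$, and $\Omega a=0$. So $\tr(\Omega c_\varepsilon A_\varepsilon c_\varepsilon^T)=0$, and the terms of order $\varepsilon^2$ give $\sum_{u,v}\Omega_{uv}\langle x_u,x_v\rangle=0$. Polarization completes the proof.
\end{proof}

\section{Degree sum conditions}\label{sec:sum}

The main work in proving Theorem \ref{thm:main} lies in the following inequality.

\begin{proposition}\label{prop:key}
Let $G$, $r$ and $\sigma$ be as in Lemma \ref{lem:rep}. Suppose that $\sigma\geq1$ and that $H$ has Ore-degree at most $\theta$, where $\theta$ is an integer. Put $\ell=\theta-r$. Then $\ell\geq2$ and
$$n>\frac{4(\theta+1)}{\ell(\ell+1)}\,\sigma.$$
\end{proposition}

We keep these hypotheses, and the representation $a$, in Subsections \ref{sub:crit}--\ref{sub:proof}.

\subsection{Critical edges}\label{sub:crit}

Put
$$\pi_v=\dim P_v,\qquad\nu_v=\deg_H(v)-\dim U_v=\deg_H(v)-r+\pi_v.$$
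Let $E^*$ be the set of edges $vw$ of $H$ with $P_v\perp P_w$ and $\nu_v,\nu_w\geq1$. For $vw\in E^*$ we have $P_w\subseteq U_v$, so $\pi_v+\pi_w\leq r$, and
\begin{equation}\label{eq:nu}
\nu_v+\nu_w\leq\ell-(r-\pi_v-\pi_w)\leq\ell.
\end{equation}
If $\Omega\in\Sigma_\emptyset$ and $\Omega_{vw}\neq0$, then $vw\in E^*$ by Lemma \ref{lem:rep}(a). Since $\sigma\geq1$, it follows that $E^*\neq\emptyset$, and hence $\ell\geq2$.

Call $vw\in E^*$ {\it critical} if $\nu_v+\nu_w=\ell$. Then equality holds throughout \eqref{eq:nu}, so
\begin{equation}\label{eq:crit}
P_w=U_v,\quad U_w=P_v,\quad\deg_H(w)=\nu_w+\pi_v,\quad\deg_H(v)+\deg_H(w)=\theta.
\end{equation}
Our basic estimate, Lemma \ref{lem:basic}, is slightly too weak for critical edges. For some of them we make up the loss by allowing diagonal entries, and for the others by a finer estimate.

Let $L$ be the set of vertices $v$ that are incident with a critical edge and satisfy
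$$P_v\subseteq U_v\qquad\text{and}\qquad\pi_v\geq r/4.$$
For $v\in L$ we have $a_v\in U_v$ and $\langle a_v,a_v\rangle=0$. Also $\pi_v\geq1$, so $a_v\neq0$ by Lemma \ref{lem:rep}(a) with $S=\emptyset$. Put $i_v=1$ if $v\in L$, and $i_v=0$ otherwise.

A critical edge $vw$ is {\it exceptional} if $v,w\notin L$ and $(\nu_v-\nu_w)^2<r$. The ends of such an edge are {\it exceptional vertices}.

\begin{lemma}\label{lem:exc}
Let $v$ be an exceptional vertex and let $J=\{w:vw\text{ is critical}\}$. Then $vw$ is exceptional for every $w\in J$, and $J$ is an independent set of $H$.
\end{lemma}

\begin{proof}
By \eqref{eq:crit}, all $w\in J$ have the same $P_w$, $U_w$, $\nu_w$ and degree. This gives the first statement.

Suppose that $w,w'\in J$ are adjacent. Then $a_w\in U_{w'}=U_w=\spn(N(w))$, so $P_w\subseteq U_w$ by Lemma \ref{lem:rep}(a). As $w\notin L$, we have $\pi_w<r/4$. The edge $ww'$ gives $2\deg_H(w)\leq\theta$, so $\deg_H(w)\leq\deg_H(v)$. By \eqref{eq:crit} this means that
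$$\nu_v-\nu_w\geq\pi_v-\pi_w=r-2\pi_w.$$
The right-hand side exceeds $r/2$, and it equals $r$ if $r\leq3$. Hence $(\nu_v-\nu_w)^2\geq r$, a contradiction.
\end{proof}

\subsection{Random orderings}

Given an ordering of $V$ and $w\in N(v)$, let $B$ be the set of vertices of $N(v)$ that precede $w$, together with $v$ itself if $v\in L$. Write $v\to w$ if $a_w\in\spn(B)$. In every ordering,
\begin{equation}\label{eq:out}
|\{w:v\to w\}|=\nu_v+i_v.
\end{equation}
For a uniformly random ordering, put
$$\alpha_{vw}=\Prob(v\to w),\qquad\beta_{vw}=\Prob(v\to w\text{ and }w\to v).$$

\begin{lemma}\label{lem:lead}
We have $\sigma+|L|\leq\sum_{vw\in E^*}\beta_{vw}$.
\end{lemma}

\begin{proof}
Fix an ordering, and let $F$ be the set of edges $vw$ with $v\to w$ and $w\to v$. By Lemma \ref{lem:rep}(a), \eqref{eq:out} and the definition of $L$, we have $F\subseteq E^*$.

Order the pairs of distinct vertices by their later vertex, breaking ties by the earlier one. Two pairs with a common vertex are then ordered by their other vertices. A non-zero $\Omega\in\Sigma_L$ is not diagonal, since $a_v\neq0$ for $v\in L$. Its {\it leading pair} is the last pair $vw$ with $\Omega_{vw}\neq0$. Rows $v$ and $w$ of the equation $\Omega a=0$ show that the leading pair lies in $F$. So a matrix in $\Sigma_L$ is determined by its entries on $F$, and $|F|\geq\sigma+|L|$ by Lemma \ref{lem:rep}(b). Now take expectations.
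\end{proof}

\begin{lemma}\label{lem:swap}
Let $x\in N(v)$ and $v\in S\subseteq V$. The probability that $v\to x$ and $v$ is the $j$th element of $S$ is non-increasing in $j$ if $x\in S$, and non-decreasing in $j$ if $x\notin S$.
\end{lemma}

\begin{proof}
The event $v\to x$ depends only on the set $X$ of vertices of $N(v)$ that precede $x$, and it is preserved when $X$ grows. Exchange the places of $v$ and the next element $u$ of $S$. This is a bijection from the orderings in which $v$ is the $j$th element of $S$ to those in which it is the $(j+1)$st. If $x\notin S$, then $X$ can only grow. If $x=u$, then $X$ can only shrink. If $x\in S-\{u\}$, then $x$ does not lie between $v$ and $u$, and $X$ is unchanged.
\end{proof}

\begin{lemma}\label{lem:basic}
For $vw\in E^*$ we have $\displaystyle\beta_{vw}\leq\frac{\nu_w+1+i_w}{\nu_w+1+\pi_v}\,\alpha_{vw}$.
\end{lemma}

\begin{proof}
Recall that $P_v\subseteq U_w$. Choose $X\subseteq N(w)$ whose vectors form a basis of $U_w/P_v$. Then $v\notin X$, because $a_v\in P_v$. The set $S=(N(w)-X)\cup\{w\}$ has $\nu_w+1+\pi_v$ elements.

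Suppose that $w\to v$, and let $B$ be the set in the definition of this relation. By Lemma \ref{lem:rep}(a) we have $P_v\subseteq\spn(B)$, so $|B|\geq\pi_v+|B\cap X|$. Hence at least $\pi_v-i_w$ elements of $S$ precede $v$, which puts $v$ among the last $\nu_w+1+i_w$ elements of $S$. The inequality now follows from Lemma \ref{lem:swap} with $x=w\in S$.
\end{proof}

We now turn these estimates into one inequality at each vertex. For a vertex $v$ incident with $E^*$, put
$$\zeta_v=\ell-\nu_v,\qquad\mu_v=\frac{\nu_v}{\nu_v+i_v},\qquad\lambda_v=\frac{\nu_v+1}{\nu_v+1+i_v}.$$
For each ordered pair $(v,w)$ with $vw\in E^*$, define $y_{vw}>0$ by
$$\nu_v\,y_{vw}=\begin{cases}
1+\dfrac{\pi_v}{\nu_w+1}&\text{if $v$ is not exceptional,}\\[3mm]
1+\dfrac{2\pi_v}{2\zeta_v+1}&\text{if $v$ is exceptional and $vw$ is critical,}\\[3mm]
1+\dfrac{2\pi_v}{2\zeta_v+1}-\dfrac1{\zeta_v(2\zeta_v+1)}&\text{if $v$ is exceptional and $vw$ is not critical.}
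\end{cases}$$

\begin{lemma}\label{lem:vertex}
For every vertex $v$ incident with $E^*$,
$$\sum_{w:\,vw\in E^*}\mu_v\lambda_w\,y_{vw}\,\beta_{vw}\leq1.$$
The inequality is strict if $v$ is exceptional and $\pi_v\geq1$.
\end{lemma}

\begin{proof}
If $v$ is not exceptional, then $\alpha_{vw}\geq\nu_v\lambda_wy_{vw}\beta_{vw}$ by Lemma \ref{lem:basic}. The same holds if $\pi_v=0$, simply because $\alpha_{vw}\geq\beta_{vw}$. In both cases we are done by \eqref{eq:out}.

So let $v$ be exceptional with $\pi:=\pi_v\geq1$. Put $\zeta=\zeta_v$ and $D=\zeta+\pi\geq2$. Let $J$ be as in Lemma \ref{lem:exc} and let $I=N(v)-J$. Write $\alpha_J$, $\alpha_I$ and $\beta_J$ for the sums of $\alpha_{vx}$, respectively $\beta_{vx}$, over these sets. Neither $v$ nor any vertex of $J$ lies in $L$, so $\alpha_J+\alpha_I=\nu_v$, and Lemma \ref{lem:basic} gives
\begin{equation}\label{eq:one}
(D+1)\beta_J\leq(\zeta+1)\alpha_J.
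\end{equation}
We claim that also
\begin{equation}\label{eq:two}
D\beta_J\leq\zeta\alpha_J+\frac{\pi}{D-1}\,\alpha_I.
\end{equation}

Fix $w\in J$. By \eqref{eq:crit} we have $|N(w)|=D$. Let $\mathcal E$ be the event that at least $\pi$ vertices of $N(w)$ precede $v$. It has probability $\zeta/D$, and it occurs whenever $w\to v$. For $x\in N(v)$ put
$$c_x=\Prob(v\to x\text{ and }\mathcal E)-\frac\zeta D\,\alpha_{vx}.$$
By \eqref{eq:out} we have $\sum_xc_x=0$.

Let $x\in J$ and $B\subseteq N(v)-\{x\}$. As $P_x=U_v$, Lemma \ref{lem:rep}(a) shows that $a_x\in\spn(B)$ if and only if $\spn(B)=U_v$. Thus interchanging two vertices of $J$ preserves the rank of every subset of $N(v)$. It also preserves $\mathcal E$, since $J\cap N(w)=\emptyset$ by Lemma \ref{lem:exc}. Hence $c_x=c_w$ for all $x\in J$.

For $x\in I$, apply Lemma \ref{lem:swap} to $S=N(w)-\{x\}$, which has at least $D-1$ elements. If at least $\pi$ of them precede $v$, then $\mathcal E$ occurs. Therefore
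$$c_x\geq\Big(1-\frac\pi{D-1}\Big)\alpha_{vx}-\frac\zeta D\,\alpha_{vx}=-\frac{\pi}{D(D-1)}\,\alpha_{vx}.$$
It follows that
$$\beta_{vw}-\frac\zeta D\,\alpha_{vw}\leq c_w\leq\frac{\pi\,\alpha_I}{|J|D(D-1)},$$
and summing over $w\in J$ proves \eqref{eq:two}.

Adding \eqref{eq:one} and \eqref{eq:two}, we obtain
\begin{equation}\label{eq:three}
\nu_v=\alpha_J+\alpha_I\geq\Big(1+\frac{2\pi}{2\zeta+1}\Big)\beta_J+\rho\,\alpha_I,\qquad\rho=1-\frac{\pi}{(D-1)(2\zeta+1)}>0.
\end{equation}
Let $x\in I$ with $vx\in E^*$. Then $\nu_x+1\leq\zeta$, so $\zeta\geq2$ and $\pi<D-1$. Lemma \ref{lem:basic} gives $\alpha_{vx}\geq\frac D\zeta\lambda_x\beta_{vx}$, and
$$\rho\,\frac D\zeta=1+\frac{2\pi}{2\zeta+1}-\frac{\pi}{(D-1)\zeta(2\zeta+1)}>\nu_vy_{vx}.$$
Thus the edges from $v$ to $I$ contribute at most $\rho\,\alpha_I/\nu_v$ to the sum in the lemma, and strictly less if $\alpha_I>0$. With \eqref{eq:three}, this proves the lemma when $\alpha_I>0$. If $\alpha_I=0$, then \eqref{eq:two} gives $(1+\frac\pi\zeta)\beta_J\leq\nu_v$, and the inequality is again strict.
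\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sub:proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put
$$\kappa=\frac4{\ell(\ell+1)},\qquad C=\frac4\ell+\kappa r=\frac{4(\theta+1)}{\ell(\ell+1)}.$$
Multiply the inequality of Lemma \ref{lem:vertex} by $1+Ci_v$ and sum over $v$. This gives
\begin{equation}\label{eq:sum}
n+C|L|\geq\sum_{vw\in E^*}W_{vw}\beta_{vw},
\end{equation}
where
$$W_{vw}=(1+Ci_v)\mu_v\lambda_wy_{vw}+(1+Ci_w)\mu_w\lambda_vy_{wv}.$$
We shall show that $W_{vw}\geq C$, with strict inequality unless $vw$ is exceptional. An exceptional edge has an end with $\pi_v\geq1$, since $\pi_v+\pi_w=r\geq1$, so its presence makes \eqref{eq:sum} strict. In either case Lemma \ref{lem:lead} yields $n+C|L|>C(\sigma+|L|)$, as required.

We have $\lambda_v\geq\mu_v$ for each $v$, and no vertex of $L$ is exceptional. Hence
\begin{equation}\label{eq:W}
\frac{W_{vw}-C}{\mu_v\mu_w}\geq(y_{vw}+y_{wv}-C)+C\,\Gamma,
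\end{equation}
where
$$\Gamma=\frac{i_v\pi_v}{\nu_v(\nu_w+1)}+\frac{i_w\pi_w}{\nu_w(\nu_v+1)}-\frac{i_vi_w}{\nu_v\nu_w}.$$
Here $\Gamma\geq0$, because $\pi_u\geq1$ for $u\in L$. The integers $2\nu_v$ and $2\zeta_v+1$ have sum $2\ell+1$, so
\begin{equation}\label{eq:kappa}
\frac{2}{\nu_v(2\zeta_v+1)}\geq\kappa.
\end{equation}

\medskip\noindent{\it Case 1: $vw$ is exceptional.} By \eqref{eq:kappa},
$$W_{vw}=y_{vw}+y_{wv}\geq\frac1{\nu_v}+\frac1{\nu_w}+\kappa r\geq C.$$

\medskip\noindent{\it Case 2: $vw$ is not critical.} Let $j=\nu_v+\nu_w\leq\ell-1$, and define
$$\psi(x)=\frac1x\Big(1-\frac1{(x+1)(2x+3)}\Big)=\frac{(x+\frac12)(x+2)}{x(x+1)(x+\frac32)}\qquad(x>0).$$
This function is log-convex, since
$$(\log\psi)''(x)=\frac1{x^2}-\frac1{(x+\frac12)^2}+\frac1{(x+1)^2}+\frac1{(x+\frac32)^2}-\frac1{(x+2)^2}>0.$$
Whether or not $v$ is exceptional, the inequality $\zeta_v\geq\nu_w+1$ and \eqref{eq:kappa} give $y_{vw}\geq\kappa\pi_v+\frac{\nu_w}{\nu_v}\psi(\nu_w)$. The same holds with $v$ and $w$ interchanged. Moreover,
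$$\frac{\nu_w}{\nu_v}\psi(\nu_w)+\frac{\nu_v}{\nu_w}\psi(\nu_v)\geq2\sqrt{\psi(\nu_v)\psi(\nu_w)}\geq2\psi(j/2)=\frac4j-\frac8{j(j+2)(j+3)}.$$
By \eqref{eq:nu} we have $\pi_v+\pi_w\geq r-(\ell-j)$. Consequently,
$$y_{vw}+y_{wv}-C\geq\frac{4(\ell-j)(\ell-j+1)}{j\,\ell(\ell+1)}-\frac8{j(j+2)(j+3)}.$$
This is positive, because $(\ell-j)(j+2)\geq\ell+1$ and $(\ell-j+1)(j+3)\geq2(\ell+2)$. So $W_{vw}>C$ by \eqref{eq:W}.

\medskip\noindent{\it Case 3: $vw$ is critical but not exceptional.} By Lemma \ref{lem:exc}, neither end is exceptional. Put $e=\nu_v-\nu_w$. Then $\frac1{\nu_v}+\frac1{\nu_w}=\frac{4\ell}{\ell^2-e^2}\geq\frac4\ell+\frac{4e^2}{\ell^3}$. Both $\nu_v(\nu_w+1)$ and $\nu_w(\nu_v+1)$ are at most $(\ell+1)^2/4$. Therefore
$$y_{vw}+y_{wv}-C\geq\frac{4e^2}{\ell^3}-\frac{4r}{\ell(\ell+1)^2}.$$
Since $C>4/\ell$, it follows from \eqref{eq:W} that $W_{vw}>C$ whenever $e^2\geq r$ or $\Gamma\geq r/(\ell+1)^2$.

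If neither end lies in $L$, then $e^2\geq r$ because $vw$ is not exceptional. If exactly one end, say $v$, lies in $L$, then $\pi_v\geq r/4$ gives $\Gamma\geq r/(\ell+1)^2$.

Finally, suppose that $v,w\in L$. Then $P_v=P_w$ by \eqref{eq:crit}, so $r$ is even and $\pi_v=\pi_w=r/2$. If $r\geq4$, then $\Gamma\geq(r/2-1)/(\nu_v\nu_w)\geq r/\ell^2$. If $r=2$, then $C(\ell-2)=\frac{4(\ell+3)(\ell-2)}{\ell(\ell+1)}<4$, and the definition of $W_{vw}$ gives
$$W_{vw}=(1+C)\Big(\frac1{\nu_v+1}+\frac1{\nu_w+1}\Big)\geq\frac{4(1+C)}{\ell+2}>C.$$
This completes the last case.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:global} and \ref{thm:rigid}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta=2n-2-s$. Then $1\leq\theta\leq t$, and $H$ has Ore-degree at most $\theta$. Put $\gamma=1$ in part (a) and $\gamma=0$ in part (b). By Lemma \ref{lem:count}, the hypothesis says that
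\begin{equation}\label{eq:hyp}
\frac n\theta\Big\lfloor\frac{\theta^2}4\Big\rfloor<\binom{t+1}{2}+\gamma,
\end{equation}
and $|E(H)|$ is at most the left-hand side.

Suppose that the conclusion fails. Then $\dof_d(G)\geq\gamma$, so $G$ is $\cR_d$-dependent by \eqref{eq:dimK} and \eqref{eq:hyp}. Take $r$, $z$ and $\sigma$ from Lemma \ref{lem:rep}. Since $G$ is not globally $d$-rigid, $\sigma\geq1$. Proposition \ref{prop:key} gives $2\leq\ell\leq\theta-1$ and
$$n>2(\theta+1)\,\frac{z(z+1)+2\gamma}{\ell(\ell+1)},\qquad\text{where }z=\ell+(t-\theta).$$
As $t-\theta\geq0$, the fraction is non-increasing in $\ell$. Replacing $\ell$ by $\theta-1$, we get
\begin{equation}\label{eq:n}
n>\frac{4(\theta+1)}{\theta(\theta-1)}\left(\binom t2+\gamma\right).
\end{equation}

If $\theta$ is even, then the left-hand side of \eqref{eq:hyp} exceeds $\frac{\theta+1}{\theta-1}\big(\binom t2+\gamma\big)$. If $\theta$ is odd, then it exceeds $\frac{(\theta+1)^2}{\theta^2}\big(\binom t2+\gamma\big)$. Unless $\theta=t$ is odd, the first factor is at least $\frac{t+1}{t-1}$, which contradicts \eqref{eq:hyp}.

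Let $\theta=t\geq3$ be odd. Then \eqref{eq:n} and \eqref{eq:hyp} read
$$\frac{4(t+1)\gamma}{t(t-1)}<n-(2t+2)<\frac2{t-1}+\frac{4t\gamma}{t^2-1}.$$
If $\gamma=0$ or $t\geq7$, then the integer $n-(2t+2)$ lies strictly between $0$ and $1$. For $\gamma=1$ and $t=5$ it lies between $\frac65$ and $\frac43$. For $\gamma=1$ and $t=3$ it is larger than $\frac83$ and smaller than $\frac52$. Each case is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The bound $g^*\geq h^*$ was noted in the introduction. Since $m(n,2n-3)=\binom n2$, we have $h^*(n,d)\leq2n-3$, and Theorem \ref{thm:main}(b) with $s=h^*(n,d)$ gives $g^*\leq h^*$. If $n\geq2d+1$, then $n\leq2t+1$, so $M(n,t)\leq nt/4<\binom{t+1}{2}$. This means that $h^*(n,d)=n+d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
If $n\leq2d$, then $n\geq2t+2$, so $M(n,t+1)\geq2\lfloor(t+1)^2/4\rfloor>\binom{t+1}{2}$. If $n=2d+1$ and $d\geq5$, then $t=d$ and
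$$\frac{2t+1}{t+1}\Big\lfloor\frac{(t+1)^2}4\Big\rfloor\geq\binom{t+1}2+\frac{t^2}{4(t+1)}\geq\binom{t+1}{2}+1.$$
In both cases $m(n,n+d-2)<dn-\binom{d+1}{2}$. Hence $h:=h(n,d)\geq n+d-1$, and $g(n,d)=h$ by Theorem \ref{thm:main}(a).

Clearly $f(n,d)\leq\lceil h/2\rceil$. For $k=\lceil h/2\rceil-1$ there is an $n$-vertex graph with minimum degree $k$ and $\lceil nk/2\rceil$ edges. By \eqref{eq:m} we have $m(n,s)\geq ns/4$, so
$$\lceil nk/2\rceil\leq m(n,h-1)<dn-\tbinom{d+1}{2}.$$
This graph is not $d$-rigid, and thus $f(n,d)=\lceil h/2\rceil$.

In all other cases $n\geq2d+1$, so $g(n,d)\leq g^*(n,d)=n+d-1$.
\end{proof}

\section{Minimum degree conditions for global rigidity}\label{sec:min}

When every degree in $H$ is at most $t/2$, a single ordering suffices. We use part (c) of Lemma \ref{lem:rep} in place of the number of vertices.

\begin{proof}[Proof of Theorem \ref{thm:mindeg}]
The edge condition is necessary by Hendrickson's theorem. Suppose that it holds. Then $G$ is $\cR_d$-dependent, and we apply Lemma \ref{lem:rep}. By parts (b) and (d) of that lemma, it suffices to show that $\Sigma_\emptyset=\{0\}$. Suppose not.

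Fix an ordering of $V$, and let $F$ be the set of leading pairs of the non-zero matrices in $\Sigma_\emptyset$, defined as in the proof of Lemma \ref{lem:lead}. By Gaussian elimination, $|F|=\dim\Sigma_\emptyset$. If $vw\in F$, then $a_w$ is spanned by the vectors of the earlier vertices of $N(v)$. Hence $\deg_F(v)\leq\deg_H(v)-\dim U_v$.

Let $T$ be the subspace from Lemma \ref{lem:rep}(c), and put
$$T_v=\{x_v:\ x\in T\text{ and }x_u=0\text{ for all }u<v\},\qquad\tau_v=r-\dim T_v.$$
Then $\sum_v\dim T_v=\dim T$, so $\sum_v\tau_v\leq rz$. Since $P_v\subseteq T_v$, we have $\tau_v\leq\dim U_v$. The hypothesis on $\delta(G)$ says that $\deg_H(v)\leq t/2$. Thus
\begin{equation}\label{eq:degF}
\deg_F(v)\leq t/2-\tau_v.
\end{equation}

Let $vw\in F$, with $v<w$, be the leading pair of $\Omega\in\Sigma_\emptyset$. Take $x,y\in T$ such that $x$ vanishes before $v$ and $y$ vanishes before $w$. A non-zero term of the sum $\sum_{i,j}\Omega_{ij}\langle x_i,y_j\rangle=0$ must have $i\geq v$ and $j\geq w$. As $vw$ is the leading pair, this forces $(i,j)=(v,w)$. Therefore $T_v\perp T_w$, and
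\begin{equation}\label{eq:cover}
\tau_v+\tau_w\geq r\qquad\text{for all }vw\in F.
\end{equation}

Since $F\neq\emptyset$, \eqref{eq:degF} and \eqref{eq:cover} imply that $r<t$, that is, $z\geq1$. The function $\tau\mapsto\tau/(t/2-\tau)$ is convex and increasing on $[0,t/2)$. So the same two inequalities give
$$rz\geq\sum_{v\in V}\tau_v\geq\sum_{vw\in F}\Big(\frac{\tau_v}{t/2-\tau_v}+\frac{\tau_w}{t/2-\tau_w}\Big)\geq\frac{2r}{z}\,|F|.$$
Thus $\dim\Sigma_\emptyset\leq z^2/2<\binom{z+1}{2}$, contradicting Lemma \ref{lem:rep}(b).

It remains to compute $f^*(n,d)$. Two cliques of nearly equal size with $d$ common vertices form a graph of minimum degree $\lceil\frac{n+d-1}{2}\rceil-1$ that is not $(d+1)$-connected. The least number of edges in a graph of minimum degree $k$ is $\lceil nk/2\rceil$, and this exceeds $dn-\binom{d+1}{2}$ exactly when $k\geq2d-\frac{d(d+1)-1}{n}$. The formula follows.
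\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Degree sums and the actual number of edges}

In Theorem \ref{thm:mindeg}, the hypothesis cannot be weakened to $\eta(G)\geq n+d-1$. Let $t\geq4$, $n=3t$ and $d=2t-1$, and let $H$ consist of three disjoint stars $K_{1,t-1}$. Then $\eta(G)=n+d-1$. Since $3(t-1)<\binom{t+1}{2}$, the graph $G$ has more than $dn-\binom{d+1}{2}$ edges. However, the three centres are incident with only $3d$ edges of $G$. Deleting one of these edges leaves a graph that is not $d$-rigid, so $G$ is not globally $d$-rigid.

\subsection{The last unit in Theorem \ref{thm:rigid}}

The natural counterpart of Theorem \ref{thm:global} is the identity $g(n,d)=h(n,d)$ for all $n$ and $d$. For $n>2d+2$ this is the conjecture $g(n,d)=n+d-2$ of \cite{JLV}. We do not prove the identity for $n\geq2d+2$, nor for $(n,d)=(9,4)$, which is the only smaller pair not covered by Theorem \ref{thm:rigid} or by the results for $d\leq3$ in \cite{JLV}. These cases require $\theta=t+1$. Proposition \ref{prop:key} remains valid there, but it is too weak when $z$ is small compared with $t$.

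\begin{thebibliography}{99}

\bibitem{Alf} A. Y. Alfakih, Graph connectivity and universal rigidity of bar frameworks, arXiv:1407.2199.

\bibitem{AR} L. Asimow and B. Roth, The rigidity of graphs, {\it Trans. Amer. Math. Soc.} 245 (1978), 279--289.

\bibitem{BDGGL} J. Brakensiek, M. Dhar, J. Gao, S. Gopi and M. Larson, Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes, arXiv:2405.00778.

\bibitem{CC} L. Chiantini and C. Ciliberto, Weakly defective varieties, {\it Trans. Amer. Math. Soc.} 354 (2002), 151--178.

\bibitem{Con} R. Connelly, Generic global rigidity, {\it Discrete Comput. Geom.} 33 (2005), 549--563.

\bibitem{CGT} R. Connelly, S. J. Gortler and L. Theran, General position stresses, arXiv:2305.12515.

\bibitem{CW} R. Connelly and W. Whiteley, Global rigidity: the effect of coning, {\it Discrete Comput. Geom.} 43 (2010), 717--735.

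\bibitem{Gar} D. Garamv\"olgyi, Stress-linked pairs of vertices and the generic stress matroid, arXiv:2308.16851.

\bibitem{GHT} S. J. Gortler, A. D. Healy and D. P. Thurston, Characterizing generic global rigidity, {\it Amer. J. Math.} 132 (2010), 897--939.

\bibitem{HMN} J. Haslegrave, P. Michaeli and A. Nixon, Rigidity of complements of bounded-degree graphs, arXiv:2609.05058.

\bibitem{Hen} B. Hendrickson, Conditions for unique graph realizations, {\it SIAM J. Comput.} 21 (1992), 65--84.

\bibitem{JJV} B. Jackson, T. Jord\'an and S. Vill\'anyi, Rank contributions of vertices in rigidity matroids of clique covered graphs, arXiv:2607.26266.

\bibitem{JLV} T. Jord\'an, X. Liu and S. Vill\'anyi, Degree sum conditions for graph rigidity, arXiv:2510.25689.

\bibitem{KLM} M. Krivelevich, A. Lew and P. Michaeli, Minimum degree conditions for graph rigidity, arXiv:2412.14364.

\bibitem{LSS} L. Lov\'asz, M. Saks and A. Schrijver, Orthogonal representations and connectivity of graphs, {\it Linear Algebra Appl.} 114/115 (1989), 439--454.

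\bibitem{Mes} R. Meshulam, Maximal rank in matrix spaces via graph matchings, arXiv:1703.05551.

\bibitem{Vil} S. Vill\'anyi, Every $d(d+1)$-connected graph is globally rigid in $\R^d$, {\it J. Combin. Theory Ser. B} 173 (2025), 1--13.

\end{thebibliography}

\end{document}
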